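\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}
\def\CA{\mathcal{A}}\def\CT{\mathcal{T}}\def\CC{\mathcal{C}}
\def\Ind{\mathrm{Ind}}\def\Res{\mathrm{Res}}\def\Inf{\mathrm{Inf}}\def\Def{\mathrm{Def}}
\def\Irr{\mathrm{Irr}}\def\Hom{\mathrm{Hom}}\def\End{\mathrm{End}}\def\Aut{\mathrm{Aut}}
\def\tr{\mathrm{tr}}
\begin{document}
\centerline{\Large\bf The biset functors of characters in characteristic $p$}\vspace{2ex}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. We classify the simple biset functors over $k$ on which bisets act through their permutation characters, and we compute their dimensions at every finite group. They are indexed by classes in the second cohomology of subgroups of $\widehat{\Z}^\times$, together with a linear character. We deduce the lattice of subfunctors of $kR_\Q$. We also obtain, for every finite group, the elementary divisors of the matrix of double coset numbers and the structure of the group of rational representations modulo permutation representations.
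\end{abstract}

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$. A finite group $G$ has four natural groups of virtual characters
$$\Lambda(G)\leq R_\Q(G)\leq \overline R_\Q(G)\leq R_\C(G),$$
spanned respectively by the permutation characters, the characters of $\Q G$-modules, the rational valued characters, and all complex characters. They are biset functors \cite{book}, and so are $k\Lambda=k\otimes_\Z\Lambda$, $kR_\Q$, $k\overline R_\Q$ and $kR_\C$. These functors are {\em rhetorical} in the sense of Barker \cite{barker}: the action of a virtual biset depends only on its permutation character.

In characteristic $0$, rhetorical functors are semisimple, and the simple ones are indexed by primitive Dirichlet characters (\cite{barker}, \cite{book}). In characteristic $p$, they have been studied on $p$-groups (\cite{rational}, \cite{rationalp}). On arbitrary finite groups, as far as we know, neither the simple ones nor their dimensions have been determined. This is so even for the first simple biset functor $S_{1,k}$. Its dimension at $G$ is the rank modulo $p$ of the matrix
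$$D(G)=\big(|K\backslash G/K'|\big)_{K,K'}$$
indexed by conjugacy classes of subgroups (\cite{B96}, \cite{BST}), and this rank was known for $p$-groups and for $p'$-groups.

We solve both problems in Theorem~\ref{simple}. Simple biset functors which are not rhetorical are not treated. As a consequence we determine the group $R_\Q(G)/\Lambda(G)$ for every $G$. This group vanishes for $p$-groups (\cite{ritter}, \cite{segal}). For quasi-elementary groups it was studied in \cite{HT} and computed in \cite{BD}, where the general case is handled by a criterion on restrictions to subgroups.

The plan comes from Bouc's description \cite{kRk} of the subfunctors of the diagonal $p$-permutation functor $kR_k$. He applies an induction theorem with denominators prime to $p$, and cuts the inducing groups by idempotent morphisms into pieces on which the functor is one dimensional. His pieces are the finite $p$-groups. Ours are indexed by the following objects.

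\begin{nota}
Let $\Omega$ be the field generated by all complex roots of unity, and $\Gamma=\mathrm{Gal}(\Omega/\Q)=\prod_q\Z_q^\times$. Write $\Gamma=\Pi\times\Delta$, where $\Pi$ is a pro-$p$ group and $\Delta$ is a pro-$p'$ group. The group $\Gamma$ acts on the group $\mu$ of roots of unity of $p$-power order through the projection $\kappa:\Gamma\to\Z_p^\times$. All cohomology is continuous.

A {\em type} is a pair $t=(U,c)$, where $U$ is an open subgroup of $\Pi$ and $c\in H^2(U,\mu)$. We set:
\begin{itemize}
\item $i(t)=$ the least index of an open subgroup of $U$ on which $c$ vanishes;
\item $m(t)=$ the order of the image of $c$ in $H^2(U,\Omega^\times)$;
\item $\Gamma_t=\{\sigma\in\Gamma\mid\kappa(\sigma)c=c\}$.
\end{itemize}
The types $(U,c)$ and $(U,ac)$, for $a\in\Z_p^\times$, are called {\em equivalent}. Let $\CT$ be a set of representatives of the equivalence classes.

For an irreducible character $\chi$, let $\Gamma_\chi=\Pi_\chi\times\Delta_\chi$ be its stabilizer in $\Gamma$, and let $\tr\chi$ be the sum of its distinct Galois conjugates. We write $z\mapsto\tilde z$ for the lifting of roots of unity of $k$ used to define Brauer characters.
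\end{nota}

A group $H$ is called {\em quasi-elementary} if $H^\circ=O^p(H)$ is cyclic. Section~\ref{types} attaches a type $t_\chi=(\Pi_\chi,c_\chi)$ to each irreducible character $\chi$ of such a group.

\begin{defi}
A {\em pair} of $G$ is a couple $(H,s)$, where $H$ is a quasi-elementary subgroup of $G$ and $s$ is a $p'$-element of $N_G(H)$. Its {\em weight} is
$$\omega_G(H,s)=\frac{|C_{H/H^\circ}(s)|}{|G|}\sum_{H=H_0<\dots<H_n}(-1)^n,$$
the sum being over the chains of subgroups of $G$ normalized by $s$ with $O^p(H_j)=H^\circ$ for all $j$. For $t\in\CT$, we set
$$d_t(G)=\sum_{(H,s)}\omega_G(H,s)\,n_t(H,s),$$
where $n_t(H,s)$ is the number of $s$-stable Galois classes of irreducible characters of $H$ which are faithful on $H^\circ$ and have type equivalent to $t$.
\end{defi}

\begin{thm}\label{simple}
\begin{enumerate}
\item Up to isomorphism and without repetition, the simple rhetorical functors over $k$ are functors $S_{t,\xi}$, indexed by $t\in\CT$ and a continuous homomorphism $\xi:\Gamma_t\to k^\times$. They are exactly the simple subquotients of $kR_\C$, and $S_{1,k}=S_{(\Pi,0),1}$.
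\item For every finite group $G$,
$$\dim_kS_{t,\xi}(G)=\sum_{(H,s)}\omega_G(H,s)\sum_\chi\widetilde{\xi(\sigma_\chi)}.$$
Here $\chi$ runs through representatives of those Galois classes counted by $n_t(H,s)$ for which $\xi(\Gamma_\chi)=1$, and $\sigma_\chi\in\Gamma_t$ satisfies ${}^s\chi=\sigma_\chi\chi$. In particular $\dim_kS_{t,1}(G)=d_t(G)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{coker}
Let $G$ be a finite group.
\begin{enumerate}
\item The Sylow $p$-subgroups of $R_\Q(G)/\Lambda(G)$ and $\overline R_\Q(G)/\Lambda(G)$ are isomorphic to
$$\bigoplus_{t\in\CT}\Big(\Z\big/\tfrac{i(t)}{m(t)}\Z\Big)^{d_t(G)}\quad\hbox{and}\quad\bigoplus_{t\in\CT}\big(\Z/i(t)\Z\big)^{d_t(G)}.$$
\item The $p$-parts of the non-zero elementary divisors of $D(G)$ are the numbers $i(t)^2\,|\Pi:U|$, for $t=(U,c)\in\CT$, each taken $d_t(G)$ times.
\end{enumerate}
\end{cor}

\begin{defi}
For $X=\Lambda$, $R_\Q$, $\overline R_\Q$, let $m_X(t)$ be $i(t)$, $m(t)$, $1$ respectively. For types $t=(U,c)$ and $t'=(U',c')$, write $t'\preceq_Xt$ if
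$$m_X(t')=m_X(t)\cdot|U':U\cap U'|\cdot i(U\cap U',c'-ac)$$
for some $a\in\Z_p^\times$, both classes being restricted to $U\cap U'$. A subset $\CC$ of $\CT$ is {\em $X$-closed} if $t'\preceq_Xt$ and $t\in\CC$ imply $t'\in\CC$.
\end{defi}

\begin{thm}\label{lattice}
Let $X$ be one of $\Lambda$, $R_\Q$, $\overline R_\Q$. Then $\preceq_X$ is a partial order on $\CT$, and the lattice of subfunctors of $kX$ is isomorphic to the lattice of $X$-closed subsets of $\CT$.
\end{thm}

\section{Some evaluations of rhetorical functors}
We identify a virtual character $\sum\alpha_{\psi\chi}\,\psi\times\bar\chi$ of $H\times G$ with the map $R_\C(G)\to R_\C(H)$ sending $\chi$ to $\sum_\psi\alpha_{\psi\chi}\psi$. Then $\Lambda(H\times G)$ is the group of maps induced by virtual $(H,G)$-bisets. Rhetorical functors over $k$ are the $k$-linear functors on the category of finite groups with morphism spaces $k\Lambda(H\times G)$.

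So every $\Z_{(p)}$-linear identity between biset operations on class functions holds in every rhetorical functor $F$. In particular $F(G)$ is a $k\Lambda(G)$-module, on which $\Ind_K^G1$ acts as $\Ind_K^G\Res_K^G$.

For a $p$-perfect subgroup $J$ of $G$, let $f_J^G\in\Z_{(p)}B(G)$ be Dress' idempotent of the Burnside ring. Its mark at $K$ is $1$ if $O^p(K)$ is conjugate to $J$, and $0$ otherwise \cite[Section 9]{TW}. Its character is zero unless $J$ is a cyclic $p'$-group.

Let $\CA$ be the class of groups having a normal abelian Hall $p'$-subgroup. It contains the quasi-elementary groups, and it is closed under direct products. The next lemma is a form of Solomon's induction theorem.

\begin{lem}\label{induction}
The identity morphism of $G$ is a linear combination of morphisms $\Ind_H^G\Res_H^G$, with $H$ quasi-elementary. Hence restriction to $\CA$ is an equivalence on rhetorical functors.
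\end{lem}
\begin{proof}
In $\Z_{(p)}\Lambda(G)$ we have $1=\sum_Cf_C^G$, over the classes of cyclic $p'$-subgroups. If $K$ is maximal such that $G/K$ occurs in $f_C^G$, then the mark of $f_C^G$ at $K$ is non-zero, so $K$ and its subgroups are quasi-elementary. This proves the first claim. Thus every object is a retract of a finite direct sum of objects of $\CA$, which gives the second.
\end{proof}

\begin{lem}\label{mackey}
Let $M$ be a finite dimensional Mackey functor over $k$ for a finite group $W$, on which $f_1^W$ acts as the identity. Then
$$\dim_kM(W)=\frac1{|W|}\sum_{(Q,s)}w(Q,s)\,|C_Q(s)|\,\beta(Q,s).$$
Here $Q$ runs through the $p$-subgroups of $W$ and $s$ through the $p'$-elements of $N_W(Q)$. The number $\beta(Q,s)$ is the Brauer character of $s$ on $M(Q)$, and $w(Q,s)$ is the sum of $(-1)^n$ over the chains $Q=Q_0<\dots<Q_n$ of $p$-subgroups normalized by $s$.
\end{lem}
\begin{proof}
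By \cite[Theorem 12.7]{TW}, evaluation at the trivial subgroup induces a bijection from the isomorphism classes of finitely generated projective Mackey functors $P$ with $f_1^WP=P$ to those of $p$-permutation $kW$-modules. So there is a linear form $d$ on the complexified ring of $p$-permutation modules such that $d(P(1))=\dim_k\Hom(P,M)$.

The projective functor representing evaluation at $K$ has value $k[W/K]$ at $1$. Taking $K=W$ gives $d(k)=\dim_kM(W)$. Take $K=Q$ and decompose under $\langle s\rangle$. For a character $\phi:\langle s\rangle\to k^\times$, we find that $d(\Ind_{Q\langle s\rangle}^Wk_\phi)$ is the dimension of the $\phi$-eigenspace of $M(Q)$. Hence $\beta(Q,s)=d(Y_{Q,s})$, where
$$Y_{Q,s}=\sum_\phi\widetilde{\phi(s)}\,\Ind_{Q\langle s\rangle}^Wk_\phi.$$
It remains to show that $Y=\frac1{|W|}\sum w(Q,s)|C_Q(s)|Y_{Q,s}$ is the class of $k$.

For a $p$-subgroup $R$ and a $p'$-element $u\in N_W(R)$, let $\tau_{R,u}$ be the Brauer character at $u$ of the Brauer quotient at $R$. These linear forms separate points \cite[Proposition 2.18]{BT}. By orthogonality of the characters $\phi$,
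$$\tau_{R,u}(Y_{Q,s})=\frac1{|Q|}\,\big|\{g\in W\mid R^g\leq Q,\ u^g\in Qs^{-1}\}\big|.$$
Fix $g$, and a $p$-subgroup $Q\geq R^g$ normalized by $u^g$. The $p'$-elements $s$ with $u^g\in Qs^{-1}$ form a single $Q$-conjugacy class, so the numbers $|C_Q(s)|$ add up to $|Q|$. They all satisfy $w(Q,s)=w(Q,u^g)$. Hence $\tau_{R,u}(Y)$ is the sum of $w(Q,u)$ over the $p$-subgroups $Q\geq R$ normalized by $u$. This is the Euler characteristic of a poset with a least element, so it equals $1=\tau_{R,u}(k)$.
\end{proof}

\begin{nota}
Let $F$ be a rhetorical functor with finite dimensional values, and let $H$ be quasi-elementary. We write $\partial F(H)$ for the intersection of the kernels of the deflations $F(H)\to F(H/D)$, for $1<D\leq H^\circ$. If $s$ is a $p'$-automorphism of $H$, then $\beta_F(H,s)$ is its Brauer character on $\partial F(H)$.
\end{nota}

\begin{lem}\label{faithful}
The Brauer character of $s$ on $f_{H^\circ}^HF(H)$ is equal to $\beta_F(H,s)$.
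\end{lem}
\begin{proof}
Write $H=C\rtimes Q$ with $C=H^\circ$. Inner automorphisms act trivially on $F(H)$, so after composing $s$ with conjugation by an element of $C$ we may assume that $s$ fixes $Q$. For $d$ dividing $|C|$, let $C_d\leq C$ have order $d$, and set $H_d=C_d\rtimes Q$.

Raising to the power $|C|/d$ on $C$ defines a surjection $H\to H_d$ commuting with $s$. The idempotents $j_D=\Inf_{H/D}^H\Def^H_{H/D}$, for $D\leq C$, satisfy $j_Dj_{D'}=j_{DD'}$. By M\"obius inversion, the inflations give an $s$-equivariant isomorphism
$$\bigoplus_d\partial F(H_d)\cong F(H).$$

We claim next that restriction is an isomorphism from $f_{C_d}^HF(H)$ to $f_{C_d}^{H_d}F(H_d)$. Let $\pi=\Ind_{H_d}^H1$. Then $\Ind\circ\Res$ is multiplication by $\pi$. Every element of $H_d$ is conjugate in $H_d$ to some $yx$, with $y\in C_d$ and $x\in C_Q(y)$. If two such elements are conjugate under an element of $Cq$, with $q\in Q$, then they are conjugate under $q$. So every class function on $H_d$ extends to $H$, and $\Res\circ\Ind$ is multiplication by $\Res\,\pi$.

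If the $p'$-part of $g$ generates $C_d$, then $\pi(g)\equiv|C:C_d|\not\equiv0$ modulo $p$. So on the summands considered, both composites are annihilated by a polynomial with non-zero constant term. They are invertible, and the claim follows. We obtain a second $s$-equivariant isomorphism
$$F(H)\cong\bigoplus_df_{C_d}^{H_d}F(H_d).$$
Comparing the two proves the lemma by induction on $|C|$.
\end{proof}

\begin{thm}\label{evaluation}
Let $F$ be a rhetorical functor over $k$ with finite dimensional values. Then for every finite group $G$,
$$\dim_kF(G)=\sum_{(H,s)}\omega_G(H,s)\,\beta_F(H,s).$$
\end{thm}
\begin{proof}
View $F$ as a Mackey functor for $G$. It is the direct sum of the $f_C^GF$, over the classes of cyclic $p'$-subgroups $C$. Set $N=N_G(C)$ and $W=N/C$. By \cite[Theorem 10.1]{TW}, we have $f_C^GF\cong\Ind_N^G\Inf_W^NM_C$, for a Mackey functor $M_C$ for $W$ with $f_1^WM_C=M_C$.

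Evaluating at $G$ gives $f_C^GF(G)\cong M_C(W)$. Evaluating at a subgroup $H$ with $O^p(H)=C$ gives $f_C^HF(H)\cong M_C(H/C)$, compatibly with conjugation by $N_G(H)$. Now apply Lemmas~\ref{mackey} and~\ref{faithful}. Each $p'$-element of $W$ has $|C|$ preimages in $N$, all of them $p'$-elements, and $C$ has $|G:N|$ conjugates. This replaces the factor $1/|W|$ by $1/|G|$.
\end{proof}

\section{The type of a character}\label{types}
Set $E=\Q(\mu)$ and $\Gamma'=\ker\kappa$, so that $\Gamma=\Z_p^\times\times\Gamma'$ and $\Z_p^\times=\mathrm{Gal}(E/\Q)$. The field $E$ splits all finite $p$-groups. We begin with a version of the classical Witt--Roquette argument (see \cite{yamada}).

\begin{lem}\label{monomial}
Let $T$ be a pro-$p$ group acting continuously on $E$, and $N$ a closed normal subgroup acting trivially. Let $\eta$ be an irreducible character of $N$ with open kernel, fixed by $T$ for the action $({}^x\eta)(n)=x\big(\eta(x^{-1}nx)\big)$. Then there are an open subgroup $T_1$ with $T=NT_1$, and a $T_1$-fixed linear character $\nu$ of $N_1=N\cap T_1$, such that $\eta=\Ind_{N_1}^N\nu$.
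\end{lem}
\begin{proof}
Suppose $\eta(1)>1$. The group $T$ acts on the non-abelian $p$-group $\bar N=N/\ker\eta$. So it normalizes a subgroup $A$ containing $Z(\bar N)$ with index $p$. This subgroup is abelian and not central, so $\eta|_A$ has several distinct constituents. They are permuted by $T$, and transitively by $N$. If $T'$ is the stabilizer of one of them, then $T=NT'$. The Clifford correspondent of $\eta$ on $N\cap T'$ is fixed by $T'$ and has smaller degree. We conclude by induction.
\end{proof}

Let $U$ be a closed subgroup of $\Gamma$, and $c$ a $2$-cocycle on $U$ with values in $E^\times$. A {\em $c$-representation} is a finite dimensional $E$-vector space with $\sigma$-semilinear bijections $r_\sigma$, for $\sigma\in U$, such that $r_\sigma r_\tau=c(\sigma,\tau)r_{\sigma\tau}$ and $\sigma\mapsto r_\sigma(v)$ is locally constant for each $v$.

The possible dimensions depend only on the class of $c$, and by duality they are the same for the opposite class. Taking determinants shows that each of them annihilates the class. If the class vanishes on an open subgroup of index $n$, then induction gives a $c$-representation of dimension $n$.

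\begin{lem}\label{cohomology}
Let $(U,c)$ be a type.
\begin{enumerate}
\item The map $H^2(U,\mu)\to H^2(U,E^\times)$ is injective.
\item The dimension of every $c$-representation is a multiple of $i(U,c)$.
\end{enumerate}
\end{lem}
\begin{proof}
First let $\bar U$ be an open pro-$p$ subgroup of $\Z_p^\times$. If $\bar U$ is torsion free, then $\bar U\cong\Z_p$ and $H^2(\bar U,\mu)=0$. Otherwise $p=2$ and $\bar U=\{\pm1\}\times U^+$, with $U^+\cong\Z_2$. Since $\mu$ is divisible, $H^j(U^+,\mu)=0$ for $j>0$. So $H^2(\bar U,\mu)=H^2(\{\pm1\},\mu^{U^+})$ has order $2$. Its generator restricts to the class of $-1$ in $H^2(\{\pm1\},E^\times)$, which is non-zero because $-1$ is not of the form $z\bar z$. In both cases $H^2(\bar U,\mu)$ embeds in $H^2(\bar U,E^\times)$.

1. Take $\bar U=\kappa(U)$. The group $E^\times/\mu$ has no $p$-torsion, so inflation $H^1(\bar U,E^\times/\mu)\to H^1(U,E^\times/\mu)$ is bijective. The connecting map to $H^2(\bar U,\mu)$ is zero by the above. Hence so is the connecting map to $H^2(U,\mu)$.

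2. Represent $c$ by an extension $T$ of $U$ by a finite subgroup $\mu_0$ of $\mu$. A $c$-representation $M$ is a semilinear representation of $T$ on which $\mu_0$ acts by scalar multiplication. Let $N$ be the kernel of the action of $T$ on $E$. It contains $\mu_0$ in its center. We may assume that $T$ is transitive on the isotypic components of $M|_N$. Let $\eta$ be the irreducible character of one of them, and apply Lemma~\ref{monomial} to its stabilizer.

As $\nu$ induces irreducibly, $N_1$ contains $\mu_0$, and $\nu$ is the identity on $\mu_0$. Let $M_1$ be the $\nu$-eigenspace of $N_1$ in the $\eta$-component, and set $U_1=T_1/\mu_0$. Then $\dim M=|U:U_1|\dim M_1$. Pushing out along $\nu$ gives a class $\bar c\in H^2(T_1/N_1,\mu)$ whose inflation is $c|_{U_1}$, and $M_1$ is a $\bar c$-representation.

If $\bar c=0$, then $i(U,c)$ divides $|U:U_1|$. Otherwise, by the first paragraph, $p=2$, the dimension of $M_1$ is even, and $\bar c$ vanishes on a subgroup of index $2$. Then $i(U,c)$ divides $2|U:U_1|$. In both cases it divides $\dim M$.
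\end{proof}

\begin{nota}
Let $G=L\rtimes P$ be in $\CA$, where $P$ is a Sylow $p$-subgroup. For $\lambda\in\Irr(L)$, let $e_\lambda\in\Omega L$ be the corresponding idempotent and $P_\lambda$ the stabilizer of $\lambda$. Set
$$A_G=\bigoplus_{\lambda\in\Irr(L),\ g\in P}E\,e_\lambda g\ \subseteq\ \Omega G.$$
This is an $E$-algebra with $\Omega\otimes_EA_G=\Omega G$, and it is stable under the action of $\Gamma$ on coefficients. It is a product of matrix algebras over the $EP_\lambda$, so it is split semisimple.

For $\chi\in\Irr(G)$, let $V_\chi$ be the corresponding simple $A_G$-module. For $\sigma\in\Gamma_\chi$ there is a bijection $\rho_\sigma$ of $V_\chi$, unique up to $E^\times$, such that $\rho_\sigma(av)=\sigma(a)\rho_\sigma(v)$ for $a\in A_G$. The $\rho_\sigma$ can be chosen continuously. Their cocycle defines a class $\hat c_\chi\in H^2(\Gamma_\chi,E^\times)$, whose restriction to $\Pi_\chi$ is denoted by $c_\chi$.
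\end{nota}

Conjugation by an element of $G$ commutes with $\Gamma$. So these classes do not depend on $P$, and they are preserved by group isomorphisms. They are instances of the invariants of Clifford theory over non-split fields, as in \cite{turull}.

\begin{prop}\label{type}
\begin{enumerate}
\item The class $c_\chi$ lies in $H^2(\Pi_\chi,\mu)$, so $t_\chi=(\Pi_\chi,c_\chi)$ is a type.
\item For $\sigma\in\Gamma$, we have $c_{\sigma\chi}=\kappa(\sigma)c_\chi$. In particular $c_{\bar\chi}=-c_\chi$ and $\Gamma_\chi\leq\Gamma_{t_\chi}$. Moreover $c_{\psi\times\chi}=c_\psi+c_\chi$ on $\Pi_\psi\cap\Pi_\chi$.
\item Every type is the type of a character $\chi$ of a quasi-elementary group, which can be chosen with $\Delta_\chi$ contained in any given open subgroup of $\Delta$.
\end{enumerate}
\end{prop}
\begin{proof}
Set $U=\Pi_\chi$, and let $P\times U$ act on $A_G$ by $(g,\sigma)a=g\sigma(a)g^{-1}$. Suppose that a primitive idempotent $f$ with $A_Gf\cong V_\chi$ is fixed by a closed subgroup $T_1$ of $P\times U$ mapping onto $U$. Suppose also that the kernel $N_1$ of $T_1\to U$ satisfies $fn=\nu(n)f$ for a linear character $\nu$. The formula $v\mapsto\sigma(v)g^{-1}$, for $(g,\sigma)\in T_1$, defines an action of $T_1$ on $A_Gf$. Each of these maps is a possible $\rho_\sigma$, and $N_1$ acts by $\nu^{-1}$. Hence
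$$c_\chi\hbox{ is the push-out of }\ 1\to N_1\to T_1\to U\to1\ \hbox{ along }\nu^{-1}.\eqno(*)$$

1. Write $\chi=\Ind_{LP_\lambda}^G(\lambda\otimes\eta)$, with $\eta\in\Irr(P_\lambda)$. The couple $(\lambda,\eta)$ is unique up to $P$-conjugation. So its stabilizer $T$ in $P\times U$ maps onto $U$, with kernel $N=P_\lambda$. Lemma~\ref{monomial} provides $T_1$ and $\nu$, and $(*)$ applies to $f=e_\lambda e_\nu$.

2. The map $\sigma$ is a semilinear automorphism of $A_G$ commuting with $\Gamma$, and it carries the simple factor of $\chi$ to that of $\sigma\chi$. So it carries $c_\chi$ to $c_{\sigma\chi}$. The last formula follows from $A_{H\times G}=A_H\otimes_EA_G$.

3. Let $(U,c)$ be a type. Let $\mu_n$ be the group of $n$-th roots of unity, and let $\Pi(n)\times\Delta(n)$ be the subgroup of $\Gamma$ acting trivially on it. Take $n=n'p^a$, with $p\nmid n'$ and $a\geq2$, so divisible that $\Pi(n)\leq U$ and that $c$ is inflated from $H^2(U/\Pi(n),\mu_{p^a})$.

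Let $P$ be an extension of $U/\Pi(n)$ by $\mu_{p^a}$ representing the opposite class, and set $G=\mu_{n'}\rtimes P$. The group $G/\mu_n=U/\Pi(n)$ acts faithfully on $\mu_n$. So the tautological character $\theta$ of $\mu_n$ induces to an irreducible character $\chi$, and $\Gamma_\chi=U\times\Delta(n)$. Apply $(*)$ to $f=e_\theta$, with $T_1$ the fiber product of $P$ and $U$ over $U/\Pi(n)$. This gives $c_\chi=c$. Finally $\Delta(n)$ is as small as we wish for $n$ divisible enough.
\end{proof}

\begin{thm}\label{perm}
Let $G\in\CA$, and let $X$ be one of $\Lambda$, $R_\Q$, $\overline R_\Q$. Then the elements $m_X(t_\chi)\,\tr\chi$, where $\chi$ runs through representatives of the Galois classes in $\Irr(G)$, form a $\Z$-basis of $X(G)$.
\end{thm}
\begin{proof}
Call a finite dimensional $A_G$-module $M$ {\em equivariant} if it has an action of $\Gamma$, with open stabilizers, such that $\sigma(av)=\sigma(a)\sigma(v)$. Let $\Lambda'(G)$ be the span of the characters of the $\Omega G$-modules $\Omega\otimes_EM$, for $M$ equivariant.

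{\em Step 1: $\Lambda'(G)$ has basis the $i(t_\chi)\tr\chi$.} An equivariant module is a direct sum of modules induced from $\Gamma_\chi$ to $\Gamma$, of the form $V_\chi\otimes_EY$, where $Y$ is an arbitrary $(-\hat c_\chi)$-representation. Such a summand has character $(\dim Y)\tr\chi$. So $\Lambda'(G)$ has basis the $j_\chi\tr\chi$, where $j_\chi$ is the g.c.d.\ of the dimensions of the $\hat c_\chi$-representations.

The regular module shows that $j_\chi$ divides $\chi(1)$, which is a power of $p$. By Lemma~\ref{cohomology}, $i(t_\chi)$ divides $j_\chi$. Conversely, suppose $c_\chi$ vanishes on an open subgroup $U'$ of $\Pi_\chi$. By continuity, $\hat c_\chi$ vanishes on $U'\times\Delta'$ for some open subgroup $\Delta'$ of $\Delta_\chi$. So $j_\chi$ divides $|\Pi_\chi:U'|\,|\Delta_\chi:\Delta'|$, hence it divides $|\Pi_\chi:U'|$. Thus $j_\chi=i(t_\chi)$.

{\em Step 2: $\Lambda(G)\subseteq\Lambda'(G)$.} A subgroup of $G$ is conjugate to some $K=(K\cap L)Q$ with $Q\leq P$. The idempotent $e_K=\frac1{|K|}\sum_{x\in K}x$ then lies in $A_G$ and is fixed by $\Gamma$. So $A_Ge_K$ is equivariant, and its character is $\Ind_K^G1$.

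{\em Step 3: $\Lambda'(G)\subseteq\Lambda(G)$.} Let $M$ be equivariant. We may assume that the $\lambda$ with $e_\lambda M\neq0$ form a single orbit of $P\times\Gamma$. Fix one of them, of order $\ell$, and set $P_1=N_P(\ker\lambda)$. The Galois conjugates of $\lambda$ are the characters with the same kernel. So $\Omega\otimes_EM$ is induced from the $\Omega LP_1$-module $M_1=\Omega\otimes_E\bigoplus_{\lambda'\in\Gamma\lambda}e_{\lambda'}M$.

The group $P_1$ acts on $\Gamma\lambda$ through the Sylow $p$-subgroup of $(\Z/\ell)^\times$. Since $p\nmid\ell$, this Sylow subgroup lifts isomorphically to the torsion subgroup of $\prod_{q\mid\ell}\Z_q^\times$. We get a homomorphism $g\mapsto\sigma_g$ from $P_1$ to $\Gamma'$, trivial on $P_\lambda$, with $\sigma_g\lambda={}^g\lambda$.

The formula $v\mapsto\sigma_g^{-1}(gv)$ defines an $E$-linear action of $P_1$ on $e_\lambda M$. It extends the action of $P_\lambda$, and it commutes with the semilinear action of $\mathrm{Gal}(E/\Q)$. By Galois descent, $e_\lambda M=E\otimes_\Q V$ for a $\Q P_1$-module $V$. Its character $\theta$ lies in $\Lambda(P_1)$, by the Ritter--Segal theorem (\cite{ritter}, \cite{segal}).

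Let $\pi_\lambda$ be the character of the submodule $\bigoplus_{\lambda'\in\Gamma\lambda}\Omega e_{\lambda'}$ of the permutation module $\Omega[LP_1/P_1]=\Omega L$. By M\"obius inversion, it is an integral combination of the characters $\Ind_{DP_1}^{LP_1}1$, for $\ker\lambda\leq D\leq L$. The group $\Gamma'$ is transitive on $\Gamma\lambda$, and it acts $EP_\lambda$-linearly on $M$. So each $e_{\lambda'}M$ has character $\theta|_{P_\lambda}$ as a $P_\lambda$-module. By Clifford theory, $M_1$ has character $\pi_\lambda\cdot\Inf\,\theta\in\Lambda(LP_1)$. This settles the case $X=\Lambda$.

{\em Step 4.} The case $X=\overline R_\Q$ is clear. For $X=R_\Q$, we must show that the Schur index of $\chi$ over $\Q$ is $m(t_\chi)$. Since $\Omega\otimes_EA_G=\Omega G$, the image of $\hat c_\chi$ in $H^2(\Gamma_\chi,\Omega^\times)$ is, up to sign, the Brauer class of the simple component of $\Q G$ attached to $\chi$. Over a number field, the order of a Brauer class equals its index. Here this order is a power of $p$, so it is unchanged by restriction to the Sylow pro-$p$ subgroup $\Pi_\chi$.
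\end{proof}

\begin{cor}\label{morphisms}
Let $G,H\in\CA$. Then $\Lambda(H\times G)$ has basis the elements $i(\psi,\chi)\,\tr(\psi\times\bar\chi)$, indexed by the orbits of $\Gamma$ on $\Irr(H)\times\Irr(G)$, where
$$i(\psi,\chi)=i(\Pi_\psi\cap\Pi_\chi,\,c_\psi-c_\chi).$$
In particular, the projections $\varepsilon_\chi=\tr(\chi\times\bar\chi)$ lie in $\Lambda(G\times G)$. They are orthogonal idempotents, indexed by the Galois classes in $\Irr(G)$, and their sum is the identity.
\end{cor}
\begin{proof}
Apply Theorem~\ref{perm} and Proposition~\ref{type} to $H\times G$.
\end{proof}

If $H$ is quasi-elementary and $D\leq H^\circ$, then $j_D$ is the sum of the $\varepsilon_\chi$ with $D\leq\ker\chi$. So $\partial F(H)$ is the direct sum of the $\varepsilon_\chi F(H)$, for $\chi$ faithful on $H^\circ$.

\begin{rem}
For quasi-elementary groups, the least multiple of $\tr\chi$ lying in $\Lambda(G)$ was computed in other terms in \cite{BD}, following \cite{HT}. Splittings of functors on these groups along rational representations go back to \cite{HTW}. What we need here is the cohomological form of the answer, because it is additive under direct products and therefore describes the morphisms.
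\end{rem}

\section{The subfunctors $\langle v_\chi\rangle$: proof of Theorem~\ref{lattice}}
Let $X$ be one of $\Lambda$, $R_\Q$, $\overline R_\Q$. For $G\in\CA$, the elements $v_\chi=1\otimes m_X(t_\chi)\tr\chi$ form a basis of $kX(G)$, and $\varepsilon_\chi kX(G)=kv_\chi$. Let $\langle v_\chi\rangle$ be the subfunctor generated by $v_\chi$.

\begin{lem}\label{inclusions}
Let $G,H\in\CA$ and $\chi\in\Irr(G)$. Then $\langle v_\chi\rangle(H)$ is spanned by the $v_\psi$ with $t_\psi\preceq_Xt_\chi$.
\end{lem}
\begin{proof}
By Corollary~\ref{morphisms}, the basic morphisms from $G$ to $H$ which do not obviously annihilate $v_\chi$ are the $i(\psi,\sigma\chi)\tr(\psi\times\overline{\sigma\chi})$, for $\psi\in\Irr(H)$ and $\sigma\in\Gamma$. Such a morphism sends $v_\chi$ to
$$\frac{m_X(t_\chi)\cdot|\Gamma_\psi:\Gamma_\psi\cap\Gamma_\chi|\cdot i(\psi,\sigma\chi)}{m_X(t_\psi)}\;v_\psi.$$
The coefficient is an integer. It is prime to $p$ if and only if the equation defining $t_\psi\preceq_Xt_\chi$ holds with $a=\kappa(\sigma)$.
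\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattice}]
By Proposition~\ref{type}, every type is some $t_\chi$. So Lemma~\ref{inclusions} shows that $\preceq_X$ is reflexive and transitive, and that $\langle v_\chi\rangle$ depends only on the class $t\in\CT$ of $t_\chi$. Denote this subfunctor by $\langle t\rangle$. Suppose $t'\preceq_Xt\preceq_Xt'$. Multiplying the two defining equations shows that all indices occurring in them equal $1$. So $U=U'$ and $c'=ac$, and $\preceq_X$ is an order on $\CT$.

For a subfunctor $F$ of $kX$ and an $X$-closed set $\CC$, put
$$\Psi(F)=\{t\in\CT\mid\langle t\rangle\leq F\},\qquad\Theta(\CC)=\sum_{t\in\CC}\langle t\rangle.$$
Both maps preserve inclusions. By Lemma~\ref{inclusions}, the set $\Psi(F)$ is $X$-closed, and $\Psi\Theta(\CC)=\CC$. For $G\in\CA$, the space $F(G)$ is stable under the $\varepsilon_\chi$, so it is spanned by some of the $v_\chi$. Hence $\Theta\Psi(F)$ and $F$ agree on $\CA$. By Lemma~\ref{induction}, they are equal.
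\end{proof}

\begin{rem}
For $X=\overline R_\Q$, the relation $t'\preceq_Xt$ says that $t'$ is equivalent to a restriction of $t$. For $X=R_\Q$, the order involves residue symbols.

Take $p=2$ and distinct primes $q,r\equiv1\pmod4$. Let $c\in H^2(\Pi,\mu)$ be the image of the cup product of the quadratic characters of $\Q(\sqrt q)$ and $\Q(\sqrt r)$, and set $t=(\Pi,c)$. The commutator pairing of $c$ on $\Pi\cap\Gamma'$ is non-trivial, and $c$ vanishes on the kernel of either character. So $i(t)=2$. On the other hand, $m(t)$ is the index of the quaternion algebra $(q,r)_\Q$. Hence $\langle t\rangle$ lies in the subfunctor of $kR_\Q$ generated by the trivial character if and only if $q$ is not a square modulo $r$.
\end{rem}

\section{Some simple biset functors}
By Lemma~\ref{induction}, it suffices to construct functors on $\CA$. Fix a type $t=(U,c)$, and write $\Gamma_t=\Pi_t\times\Delta_t$. For $G\in\CA$, set
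$$I_t(G)=\{\chi\in\Irr(G)\mid U\leq\Pi_\chi\ \hbox{and}\ c_\chi|_U=c\}.$$
Let $M_t(G)$ be the $k$-vector space with basis $I_t(G)$. For $\alpha\in\Lambda(H\times G)$, let $M_t(\alpha)$ be the reduction modulo $p$ of the submatrix of $(\alpha_{\psi\chi})$ indexed by $I_t(H)\times I_t(G)$.

\begin{lem}
$M_t$ is a rhetorical functor on $\CA$, on which $\Gamma_t/U$ acts by automorphisms.
\end{lem}
\begin{proof}
Let $\alpha\in\Lambda(H\times G)$ and $\gamma\in\Lambda(K\times H)$, and let $\chi\in I_t(G)$ and $\theta\in I_t(K)$. Consider the sum $\sum_\psi\gamma_{\theta\psi}\alpha_{\psi\chi}$. Both matrices are $\Gamma$-invariant, so the terms are constant on the orbits of the pro-$p$ group $U$. Modulo $p$, only the $U$-fixed characters $\psi$ contribute. If such a $\psi$ is not in $I_t(H)$, then $c_\psi-c_\chi$ is non-zero on $U$, so $p$ divides $\alpha_{\psi\chi}$ by Corollary~\ref{morphisms}. Hence $M_t(\gamma\alpha)=M_t(\gamma)M_t(\alpha)$.

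Finally $\Gamma_t$ permutes $I_t(G)$ by Proposition~\ref{type}, and it commutes with all the matrices.
\end{proof}

\begin{nota}\label{basis}
Let $\xi:\Gamma_t\to k^\times$ be a continuous homomorphism. It is trivial on $\Pi_t$. We denote by $S_{t,\xi}$ the $\xi$-eigenspace of $\Delta_t$ in the image of the endomorphism $\sum_{\sigma\in\Pi_t/U}\sigma$ of $M_t$.

If $\chi\in I_t(G)$, then $\Pi_\chi\leq\Pi_t$, so this endomorphism annihilates $\chi$ unless $\Pi_\chi=U$. Hence $S_{t,\xi}(G)$ has a basis consisting of the elements
$$b_\chi=\sum_{\sigma\in\Gamma_t/\Gamma_\chi}\xi(\sigma)^{-1}\sigma\chi,$$
one for each $\Gamma_t$-orbit of characters $\chi$ with $t_\chi=t$ and $\xi(\Gamma_\chi)=1$. These orbits correspond bijectively to the Galois classes of characters $\chi$ of type equivalent to $t$ with $\xi(\Gamma_\chi)=1$.
\end{nota}

\begin{proof}[Proof of Assertion 1 of Theorem~\ref{simple}]
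The functor $S_{t,\xi}$ is non-zero, by Assertion 3 of Proposition~\ref{type}. Let $b_\chi\in S_{t,\xi}(G)$ and $b_\psi\in S_{t,\xi}(H)$ be basis elements. Then $i(\psi,\chi)=1$, so $\tr(\psi\times\bar\chi)$ is a morphism. It sends $b_\chi$ to $|\Delta_\psi:\Delta_\psi\cap\Delta_\chi|\,b_\psi\neq0$, and it annihilates the other basis elements of $S_{t,\xi}(G)$. So every non-zero vector generates $S_{t,\xi}$, and this functor is simple.

Now let $\chi$ be a character of $G\in\CA$, of type $t=(U,c)$. By Corollary~\ref{morphisms}, the ring $\mathcal E=\varepsilon_\chi\Lambda(G\times G)\varepsilon_\chi$ is the subring of the group ring $\Z[\Gamma/\Gamma_\chi]$ with basis the elements $i_\sigma\sigma$, where $i_\sigma=i(U,\kappa(\sigma)c-c)$. If $\sigma\in\Gamma_t$, then $i_\sigma=1$. Otherwise $p$ divides $i_\sigma$, so some power of $i_\sigma\sigma$ lies in $p\mathcal E$. Therefore the simple modules of the commutative algebra $k\mathcal E$ correspond to the homomorphisms $\xi:\Gamma_t/\Gamma_\chi\to k^\times$. The module corresponding to $\xi$ is $\varepsilon_\chi S_{t,\xi}(G)=kb_\chi$.

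Let $S$ be a simple rhetorical functor. By Lemma~\ref{induction}, we have $\varepsilon_\chi S(G)\neq0$ for some $G\in\CA$ and some $\chi$. Replacing $\chi$ by a Galois conjugate, we may assume that $t=t_\chi$ is in $\CT$. As for any idempotent in a linear category, $\varepsilon_\chi S(G)$ is a simple $k\mathcal E$-module, and it determines $S$ up to isomorphism. So $S\cong S_{t,\xi}$ for some $\xi$. Moreover $\varepsilon_\chi S_{t',\xi'}(G)\neq0$ forces $t'=t$, and the module structure then gives $\xi'$. So there is no repetition.

The $k\mathcal E$-module $\varepsilon_\chi kR_\C(G)=k[\Gamma/\Gamma_\chi]$ is free over $k[\Gamma_t/\Gamma_\chi]$. So every $\xi$ trivial on $\Gamma_\chi$ occurs as a composition factor, and $S_{t,\xi}$ is a subquotient of $kR_\C$. Conversely, subquotients of $kR_\C$ are rhetorical. Finally $S_{(\Pi,0),1}$ does not vanish at the trivial group, so it is $S_{1,k}$.
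\end{proof}

\begin{cor}
Let $X$ be one of $\Lambda$, $R_\Q$, $\overline R_\Q$, and let $t\in\CT$. The subfunctor $\langle t\rangle$ of $kX$ has a unique simple quotient, isomorphic to $S_{t,1}$.
\end{cor}
\begin{proof}
By Theorem~\ref{lattice}, the sum of the $\langle t'\rangle$, for $t'\preceq_Xt$ and $t'\neq t$, is the unique maximal subfunctor of $\langle t\rangle$. If $t_\chi=t$, then $v_\chi$ has non-zero image in the quotient, and $\Gamma_t$ fixes $v_\chi$.
\end{proof}

\section{The simple functor $S_{1,k}$}
For the type $(\Pi,0)$, the result can be stated without cohomology.

\begin{prop}\label{trivialtype}
Let $H$ be quasi-elementary, with $C=H^\circ$. If $p$ divides $|\Aut(C):\Aut_H(C)|$, then no character of type $(\Pi,0)$ is faithful on $C$. Otherwise, the Galois classes of such characters correspond canonically to the simple $\Q[C_H(C)/C]$-modules $V$ which extend to $H/C$ and satisfy $p\nmid\dim_\Q\End(V)$.
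\end{prop}
\begin{proof}
Write $H=C\rtimes Q$ and $Q_0=C_Q(C)$. The irreducible characters faithful on $C$ are the $\chi=\Ind_{C\times Q_0}^H(\lambda\times\eta)$, with $\lambda$ faithful, and $(\lambda,\eta)$ is unique up to $Q$-conjugation. Consider separately the factors $\Pi\cap\Gamma'$ and $\Pi\cap\Z_p^\times$ of $\Pi$. We find that $\Pi_\chi=\Pi$ if and only if three conditions hold: $Q$ induces the Sylow $p$-subgroup of $\Aut(C)$, the character $\eta$ is $Q$-invariant, and $p\nmid[\Q(\eta):\Q]$. The Galois class of $\chi$ then corresponds to that of $\eta$.

Suppose moreover that $c_\chi=0$. In the proof of Theorem~\ref{perm} we then have $j_\chi=1$, so $\hat c_\chi=0$. Hence there is an equivariant module with character $\tr\chi$. Step 3 of that proof gives a $\Q Q$-module whose restriction $V$ to $Q_0$ has character $\tr\eta$. This module $V$ is simple, and $\End(V)\cong\Q(\eta)$.

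Conversely, let $V$ be as in the statement. Schur indices of $Q_0$ are powers of $p$, so the character of $V$ is $\tr\eta$ for some $\eta$ with $p\nmid[\Q(\eta):\Q]$. The $p$-group $Q$ permutes the Galois conjugates of $\eta$, so it fixes one of them, hence all of them. If $\theta$ is the character of an extension of $V$, then $\tr\chi=\pi_\lambda\cdot\Inf\,\theta$ lies in $\Lambda(H)$. So $c_\chi=0$, by Theorem~\ref{perm}.
\end{proof}

\begin{thm}
For every finite group $G$, the dimension of $S_{1,k}(G)$, that is, the rank of $D(G)$ modulo $p$, is
$$\sum_{(H,s)}\omega_G(H,s)\,n(H,s).$$
The sum is over the pairs for which $\Aut_H(H^\circ)$ has index prime to $p$ in $\Aut(H^\circ)$, and $n(H,s)$ is the number of isomorphism classes of $s$-stable modules $V$ as in Proposition~\ref{trivialtype}.
\end{thm}
\begin{proof}
By Notation~\ref{basis} and Proposition~\ref{trivialtype}, the space $\partial S_{1,k}(H)$ has a basis indexed by these modules, and $s$ permutes this basis. Apply Theorem~\ref{evaluation}.
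\end{proof}

\begin{rem}
If $p\nmid|G|$, this counts the conjugacy classes of cyclic subgroups $C$ with $p\nmid|\Aut(C)|$. For the symmetric group of degree $3$ and $p=2$, the pairs with $H^\circ=1$ contribute $2$, and those with $|H^\circ|=3$ contribute $1$. This agrees with the fact that all characters of this group are virtual permutation characters.
\end{rem}

\section{The simple functors $S_{t,\xi}$}
\begin{proof}[Proof of Assertion 2 of Theorem~\ref{simple}]
The values of $S_{t,\xi}$ are finite dimensional, by Lemma~\ref{induction}. Let $(H,s)$ be a pair of $G$. The $b_\chi$ with $\chi$ faithful on $H^\circ$ form a basis of $\partial S_{t,\xi}(H)$. Since $s$ preserves types, it sends $b_\chi$ to $b_{{}^s\chi}$, so it acts monomially. If ${}^s\chi=\sigma\chi$, then $\sigma\in\Gamma_t$ and $b_{{}^s\chi}=\xi(\sigma)b_\chi$. The other basis elements contribute $0$ to the Brauer character. So $\beta_{S_{t,\xi}}(H,s)$ is the inner sum of the statement, and Theorem~\ref{evaluation} gives the result.
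\end{proof}

\begin{proof}[Proof of Corollary~\ref{coker}]
Let $\Lambda^\#(G)$ be the dual lattice of $\Lambda(G)$ in $\Q\Lambda(G)$ for the scalar product of characters. Opposite bisets act by adjoint maps, so $\Lambda^\#$ is a biset functor. Let $Y$ be one of the functors $R_\Q/\Lambda$, $\overline R_\Q/\Lambda$, $\Lambda^\#/\Lambda$. Its values are finite groups.

For $H\in\CA$, Theorem~\ref{perm} shows that $Y(H)$ is a direct sum of cyclic groups $\varepsilon_\chi Y(H)$, with generators permuted by the automorphisms of $H$. If $t_\chi=t=(U,c)$, then the $p$-part $y(t)$ of the order of $\varepsilon_\chi Y(H)$ is respectively
$$i(t)/m(t),\qquad i(t),\qquad i(t)^2\,|\Pi:U|.$$
For the last value, note that $\tr\chi$ has scalar square $|\Gamma:\Gamma_\chi|$.

For $j\geq0$, the functor $F_j=k\otimes(p^jY/p^{j+1}Y)$ is rhetorical, and $\beta_{F_j}(H,s)$ is the sum of the $n_t(H,s)$ over the $t\in\CT$ with $y(t)>p^j$. By Theorem~\ref{evaluation},
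$$\dim_kF_j(G)=\sum_{y(t)>p^j}d_t(G).$$
So the Sylow $p$-subgroup of $Y(G)$ is isomorphic to $\bigoplus_t(\Z/y(t)\Z)^{d_t(G)}$. This proves Assertion 1.

The matrix $D(G)$ is the Gram matrix of a generating set of $\Lambda(G)$. So the torsion subgroup of its cokernel is $\Lambda^\#(G)/\Lambda(G)$. Its rank is $\dim_kk\Lambda(G)$, which equals $\sum_td_t(G)$ by Theorem~\ref{evaluation}. Assertion 2 follows.
\end{proof}

When the Sylow $p$-subgroups are abelian, the alternating sum becomes a count.

\begin{cor}
Suppose that $G$ has abelian Sylow $p$-subgroups. Then $d_t(G)$ is the number of $G$-conjugacy classes of couples $(H,\mathcal X)$, where $H$ is a quasi-elementary subgroup with $p\nmid|N_G(H^\circ):H|$, and $\mathcal X$ is a Galois class of irreducible characters of $H$, faithful on $H^\circ$, of type equivalent to $t$.
\end{cor}
\begin{proof}
Take $F=S_{t,1}$ in the proof of Theorem~\ref{evaluation}, and let $Q=H/C$ be a Sylow $p$-subgroup of $W$. The Mackey functor $M_C$ is projective relative to $Q$, so $M_C(W)$ is the space of stable elements of $M_C(Q)$ \cite{dress}.

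Let $R=K/C$ be a subgroup of $Q$. Up to an inner automorphism, an element of $C_W(R)$ acts on $K$ by fixing a Sylow $p$-subgroup pointwise and by a power map on $C$. Such an automorphism sends each irreducible character of $K$ to a Galois conjugate. So it acts trivially on $S_{t,1}(K)$, hence on $M_C(R)$.

Let $g\in W$ and $R=Q\cap{}^gQ$. As $Q$ is abelian, Sylow's theorem in $C_W(R)$ gives $g\in C_W(R)N_W(Q)$. It follows that $M_C(W)\cong M_C(Q)^{N_W(Q)}$. The group $N_W(Q)/Q$ is a $p'$-group. By Lemma~\ref{faithful}, its Brauer character on $M_C(Q)$ is its permutation character on the classes $\mathcal X$. So $\dim_kM_C(W)$ is the number of its orbits on these classes, and we sum over $C$.
\end{proof}

\end{document}
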